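\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\1{{\mathds 1}}
\def\CC{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bbA{{\mathbb A}}
\def\bbB{{\mathbb B}}
\def\bn{{\mathbf n}}
\def\bt{{\mathbf t}}
\def\rd{{\mathrm{d}}}
\def\re{{\mathrm{e}}}
\def\ri{{\mathrm{i}}}
\def\cN{{\mathcal N}}
\newcommand{\BZ}{{\mathbb{K}^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge states of graphene cut at an irrational angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

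\begin{abstract}
We study the nearest-neighbour Hamiltonian of the honeycomb lattice on a half-plane of irrational slope. For every such slope, we prove that a suitably placed cut carries an edge state which is a limit of edge states of rational cuts, and that zero is the only energy at which edge states occur. This answers a question of Fefferman, Fliss and Weinstein. We also prove that, wherever the cut is placed, the spectrum is purely absolutely continuous.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a sheet of graphene which ends along a straight line. Let $e_1,e_2,e_3$ be unit vectors of $\R^2$ with sum zero, and let $\Lambda$ be the lattice generated by their differences. The honeycomb is the union of $\bbA:=\Lambda-e_1$ and $\bbB:=\Lambda+e_1$, and the neighbours of $y\in\bbB$ are the three sites $y+e_i\in\bbA$. The bulk Hamiltonian $H$ is the adjacency operator of this graph. Its spectrum is $[-3,3]$, with no gap.

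Given a unit vector $\bn$ and an offset $\beta\in\R$, the {\em depth} of a site is $d(x):=x\cdot\bn-\beta$. A {\em termination} with normal $\bn$ is a set $\Omega$ of sites with $\{d>0\}\subset\Omega\subset\{d\ge0\}$. Its edge is $\partial\Omega:=\Omega\cap\{d\le1\}$, and its Hamiltonian is
\[
    H_\Omega:=\1_\Omega H\1_\Omega,\quad\text{acting on }\ell^2(\Omega).
\]
We call $\bn$ {\em rational} if it is orthogonal to a non-zero vector of $\Lambda$, and {\em irrational} otherwise. In the second case, at most one site lies on the line $\{d=0\}$.

For rational $\bn$, an edge state is a solution of $H_\Omega\psi=E\psi$ which is a Bloch wave along the edge and decays in the bulk. Fefferman, Fliss and Weinstein~\cite{FFW} classified these states at $E=0$. Edges of zigzag type have a flat band of them, and edges of armchair type have none. They also found edge states with $E\neq0$ numerically. They left the irrational case open, and asked whether an edge state of an irrational termination can be obtained as a limit of superpositions of edge states of rational ones (question~(b) in~\cite{FFW}).

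Without Bloch theory, some care is needed in the definition. Decay alone does not show that a state is bound to the edge, since the bulk equation has cylindrical waves which decay in all directions. We therefore also compare the mean intensity on the edge with the mean intensity in the bulk, through
\[
    \kappa_\psi(R):=\frac{R^{-1}\sum_{x\in\partial\Omega,\,|x|\le R}|\psi(x)|^2}{R^{-2}\sum_{x\in\Omega,\,|x|\le2R}|\psi(x)|^2}.
\]
An {\em edge state} with energy $E\in\R$ is a bounded solution $\psi\ne0$ of $H_\Omega\psi=E\psi$ such that
\begin{equation}\label{eq:def}
    \lim_{Y\to\infty}\ \sup_{d(x)\ge Y}|\psi(x)|=0\qquad\text{and}\qquad\limsup_{R\to\infty}\kappa_\psi(R)=\infty.
\end{equation}
The Bloch edge states of rational terminations have both properties. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $\bn$ be irrational.
\begin{enumerate}
\item[(i)] Some termination with normal $\bn$ has a zero-energy edge state supported on $\bbA$, which is a pointwise limit of Bloch edge states of rational terminations. The same holds for $\bbB$.
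\item[(ii)] For every termination $\Omega$ with normal $\bn$, a bounded solution $\psi\neq0$ of $H_\Omega\psi=E\psi$ is an edge state if and only if $E=0$. In this case, $\sum_{x\in\partial\Omega}|\psi(x)|^2=\infty$.
\end{enumerate}
\end{theorem}

So the zero-energy states survive at every irrational angle and are not square summable along the edge, while those with non-zero energy disappear. The flat band itself does not survive.

\begin{theorem}\label{th:ac}
If $\bn$ is irrational, then for every termination $\Omega$ with normal $\bn$, the spectrum of $H_\Omega$ is $[-3,3]$ and is purely absolutely continuous.
\end{theorem}

No Diophantine condition is needed. Incommensurate edges have been studied before for continuum operators with a bulk gap. Building on Hempel and Kohlmann~\cite{HK}, Gontier~\cite{Gontier} proved that an irrational Dirichlet cut fills all gaps with edge spectrum. Amenoagbadji and Weinstein~\cite{AW} treat honeycomb Schr\"odinger operators with an incommensurate line defect.

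Our construction follows the strategy of~\cite{Gontier}. One slides a commensurate cut until an edge mode appears, normalizes this mode in the supremum norm, recentres it, and lets the angle converge. In~\cite{Gontier}, the gap and the Combes--Thomas estimate keep the mode near the cut. Graphene has no gap, and our main work is to replace this estimate. We do so by sliding the cut into the bulk and counting sign changes along it. This uses the variation diminishing property of Pascal's rule, a basic fact of total positivity~\cite{Karlin}. For $E\ne0$, we adapt the translation argument which excludes eigenvalues of self-adjoint Toeplitz matrices~\cite{HW} (see also~\cite{Rosenblum}), and combine it with the Logvinenko--Sereda theorem.

\begin{remark}
Lattice translations turn Theorem~\ref{th:main}(i) into a statement for a dense set of offsets. We do not determine exactly which offsets carry an edge state, and we obtain no rate of decay in~\eqref{eq:def}. It matters that both sublattices are cut by the same line, as in~\cite{FFW}. The boundaries without dangling sites of~\cite{AB} define a different model.
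\end{remark}

\section{Background}

\subsection{Bulk Hamiltonian}

For a function $\psi$ on a coset of $\Lambda$, we set $\widehat\psi(k):=\sum_x\psi(x)\re^{-\ri k\cdot x}$. Its modulus is a function on the torus $\BZ:=\R^2/\Lambda^*$, where $\Lambda^*$ is the reciprocal lattice. We write $\rd k$ for the Haar probability measure of $\BZ$. For $\psi$ on $\bbA$ and $y\in\bbB$, let $(T\psi)(y):=\sum_i\psi(y+e_i)$. Then $\widehat{T\psi}=F\widehat\psi$, and $H$ acts on the pair of sublattices through the matrix
\[
    H_k=\begin{pmatrix}0&\overline{F(k)}\\F(k)&0\end{pmatrix},\qquad F(k):=\sum_{i=1}^3\re^{\ri k\cdot e_i}.
\]

Let $\omega:=\re^{2\ri\pi/3}$, and choose $K$ with $\re^{\ri K\cdot(e_i-e_1)}=\omega^{i-1}$. The real zeros of $F$ are the {\em Dirac points} $\pm K+\Lambda^*$, which belong to $\frac13\Lambda^*$. At these points, the differential of $F$ is a similarity from $\R^2$ to $\CC$. In particular, $1/|F|$ is integrable on $\BZ$. The three integrals below are equal by symmetry and add up to $1$, so
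\begin{equation}\label{eq:third}
    \int_\BZ\Re\frac{\re^{\ri k\cdot e_i}}{F(k)}\,\rd k=\frac13,\qquad i=1,2,3.
\end{equation}

The Green function $G(x):=\int_\BZ\re^{\ri k\cdot x}F(k)^{-1}\rd k$ is defined for $x\in\Lambda+e_1$. For finitely supported functions, $T(G*\rho)=\rho$ and $G*T\psi=\psi$. It is classical (see~\cite[Section 4]{KOS}) that, for some linear similarity $z:\R^2\to\CC$,
\begin{equation}\label{eq:green}
    G(x)=\frac{\re^{\ri K\cdot x}}{z(x)}+\frac{\re^{-\ri K\cdot x}}{\overline{z(x)}}+O(|x|^{-2}).
\end{equation}
Indeed, near $\pm K$, the inverse of the linear part of $F$ produces a Cauchy kernel. The rest of $1/F$ has derivatives of order $m$ bounded by $C_m|k\mp K|^{-m}$, and produces the error term.

\begin{lemma}\label{lem:layer}
There is a universal constant $C$ such that, for all $\bn$, $\beta$, all $\rho\in\ell^2(\bbB)$ supported in $\{-1\le d\le0\}$, and all $Y\in\R$,
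\[
    \sum_{Y\le d(x)\le Y+1}|(G*\rho)(x)|^2\le C\|\rho\|^2.
\]
\end{lemma}

\begin{proof}
Let $\bt$ be a unit vector orthogonal to $\bn$. For $x$ in the layer and $y$ in the support of $\rho$, set $m:=\lfloor x\cdot\bt\rfloor$ and $m':=\lfloor y\cdot\bt\rfloor$. Each value of $m$ or $m'$ is taken a bounded number of times, and $x-y=(m-m')\bt+Y\bn+O(1)$. By~\eqref{eq:green}, up to an error $O((1+|m-m'|)^{-2})$, the kernel $G(x-y)$ is a combination of the kernels $\1(m\ne m')(m-m'\pm\ri Y)^{-1}$, multiplied by phases depending on $x$ only or on $y$ only. These kernels are bounded on $\ell^2(\Z)$ uniformly in $Y$. For $|Y|\le1$, this follows from Hilbert's inequality. For $|Y|\ge1$, the series $\sum_m\re^{\ri m\theta}/(m+\ri Y)$ has modulus $2\pi\re^{\theta Y}/|\re^{2\pi Y}-1|\le C$ on $(0,2\pi)$.
\end{proof}

\subsection{Terminated Hamiltonian}

Functions on $\Omega$ are extended by zero. At $E=0$, the two sublattices decouple. They are exchanged by $x\mapsto-x$, which changes $\bn$ into $-\bn$, so it is enough to study $\bbA$. A {\em zero mode} is a function $\psi$ on $\bbA\cap\Omega$ with $H_\Omega\psi=0$. Its {\em source} $\rho:=T\psi$ is supported in $\{-1\le d\le0\}$, and only involves the values of $\psi$ on $\partial\Omega$.

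From now on, $\bn$ is a fixed irrational unit vector, and $\bt$ is a unit vector orthogonal to it. We label the $e_i$ so that the numbers $a_i:=e_i\cdot\bn$ satisfy $a_1<a_2<a_3$, and we set
\[
    p:=a_2-a_1,\qquad q:=a_3-a_1,\qquad b:=-a_1=\frac{p+q}3.
\]
Then $0<p<q$ and $0<b<q$. Irrationality has three consequences that we use. The ratio $p/q$ is irrational, the flow $k\mapsto k+\tau\bn$ on $\BZ$ is minimal and ergodic, and $k\cdot\bt\ne0$ for all $k\in\Lambda^*\setminus\{0\}$.

\subsection{The equation at a Dirac point}

A zero mode of the form $\re^{\ri K\cdot x}u(d(x))$ leads to a difference equation for the profile $u$. The next lemma is our substitute for the Combes--Thomas estimate. In substance, it says that such a profile cannot tend to a non-zero constant.

\begin{lemma}\label{lem:dirac}
Let $u:\R\to\CC$ vanish on $(-\infty,0)$ and satisfy $\sup_Y\int_Y^{Y+1}|u|^2<\infty$. Assume that
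\[
    \sigma(s):=u(s+a_1)+\omega u(s+a_2)+\omega^2u(s+a_3)
\]
vanishes for a.e.\ $s>0$. Then $\int_\R\sigma=0$.
\end{lemma}

\begin{proof}
Assume that $\int\sigma\ne0$. Set $v_0(s):=u(s+a_1)$ and, for $0<\eta<b$, set $v_\eta(s):=\eta^{-1}\int_s^{s+\eta}v_0$. The function $v_\eta$ is bounded and uniformly continuous, and
\begin{equation}\label{eq:v}
    \begin{cases}
    v_\eta(s)+\omega v_\eta(s+p)+\omega^2v_\eta(s+q)=0&\text{for }s\ge0,\\
    v_\eta(s)=0&\text{for }s\le b-\eta.
    \end{cases}
\end{equation}
For $\eta=0$, these identities hold almost everywhere.

\medskip
{\bf Step 1. The limit at infinity.} Let $\eta>0$. A locally uniform limit of translates $v_\eta(\cdot+Y_j)$, with $Y_j\to\infty$, is a bounded solution of the first equation on all of $\R$. Its Fourier transform is supported where $1+\omega\re^{\ri p\tau}+\omega^2\re^{\ri q\tau}=0$. This forces $3p\tau,3q\tau\in2\pi\Z$, hence $\tau=0$. So the limit is a constant. Since $1+\omega+\omega^2=0$, we also have
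\[
    \int_\R\sigma=\omega\int_Y^{Y+p}v_\eta+\omega^2\int_Y^{Y+q}v_\eta\qquad\text{for all }Y\ge0.
\]
This identifies the constant, and $v_\eta(s)\to(\omega p+\omega^2q)^{-1}\int\sigma\ne0$ as $s\to\infty$.

\medskip
{\bf Step 2. Sliding the cut.} Pick $(s,\theta)$ uniformly at random in $[0,q)\times[0,2\pi)$. For $(r,m)\in\Z^2$, set $h(r,m):=s+rp+mq$ and
\[
    W_\eta(r,m):=(-\omega)^r(-\omega^2)^m\,v_\eta(h(r,m)).
\]
Then~\eqref{eq:v} becomes Pascal's rule
\begin{equation}\label{eq:pascal}
    W_\eta(r,m)=W_\eta(r,m+1)+W_\eta(r+1,m)\qquad\text{if }h(r,m)\ge0.
\end{equation}
For $Y\ge0$, let $m_Y(r)$ be the integer $m$ for which $h(r,m)\in[Y,Y+q)$, and set
\[
    w^Y_r:=\Re\left(\re^{\ri\theta}W_\eta(r,m_Y(r))\right).
\]
Shifting $r$ by one amounts to rotating $s$ by $p$ modulo $q$, and $\theta$ by an angle depending on $s$. So this random sequence is stationary in $r$.

For a real vector $w=(w_0,\dots,w_N)$, let $S(w)$ be the largest number of sign changes that can be obtained by assigning signs to its zero entries. Let $P$ be the map which adds $w_{r+1}$ to $w_r$, for some $r<N$. Then $S(Pw)\le S(w)$. This is clear if neither vector has a zero entry, since the new entry has the sign of $w_r$ or of $w_{r+1}$. In general, as $P$ is invertible, we can choose such a vector $w'$ arbitrarily close to $w$ with $S(Pw')=S(Pw)$, and then $S(w')\le S(w)$.

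Now let $\eta>0$ and $w^Y:=(w_0^Y,\dots,w^Y_N)$. When $Y$ increases past a value $h(r,m)$, the integer $m_Y(r)$ jumps from $m$ to $m+1$, while $m_Y(r+1)=m$. If $0\le r<N$, then by~\eqref{eq:pascal} the old vector is the image of the new one by $P$. The case $r=N$ changes $S$ by at most one, and occurs at most $Y/q+1$ times between $0$ and $Y$. Therefore,
\begin{equation}\label{eq:monotone}
    S(w^0)\le S(w^Y)+Y/q+1.
\end{equation}

\medskip
{\bf Step 3. Counting in the bulk.} If two non-zero complex numbers $W,W'$ make an angle $\alpha\in[0,\pi]$, then $\Re(\re^{\ri\theta}W)$ and $\Re(\re^{\ri\theta}W')$ have opposite signs with probability $\alpha/\pi$. We have $m_Y(r+1)=m_Y(r)$ with probability $1-p/q$, and $m_Y(r+1)=m_Y(r)-1$ otherwise. By Step~1, as $Y\to\infty$, the ratio of the two corresponding values of $W_\eta$ tends uniformly to $-\omega$ in the first case, and to $\omega^{-1}$ in the second. The probability of a sign change between $r$ and $r+1$ thus tends to
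\[
    \frac13\Big(1-\frac pq\Big)+\frac23\,\frac pq=\frac bq.
\]
Letting $N\to\infty$ and then $Y\to\infty$ in~\eqref{eq:monotone}, we find
\begin{equation}\label{eq:upper}
    \limsup_{N\to\infty}\frac1N\,\mathbb E\,S(w^0)\le\frac bq.
\end{equation}

\medskip
{\bf Step 4. Counting on the edge.} We claim that, for some $D\ge1$, the numbers $W_0(0,0)$ and $W_0(D,m_0(D))$ are $\R$-linearly independent for a set of $s$ of positive measure. If not, then for a.e.\ $s$, all the numbers $W_0(r,m_0(r))$ lie on one real line through the origin. Rule~\eqref{eq:pascal} expresses a value at height $h\ge q$ through values at heights in $[0,h-(q-p)]$. So all the $W_0(r,m)$ lie on this line, which gives
\[
    \Im\left(\omega^{r+2m}\,v_0(s+rp+mq)\overline{v_0(s)}\right)=0\qquad\text{for a.e. }s\in[0,q).
\]
Since $p/q$ is irrational, we can let $rp+mq\to0$ with $r\equiv1$ and $m\equiv0$ modulo $3$. Translations are continuous in $L^2_{\rm loc}$, so $\Im(\omega)\int_0^q|v_0|^2=0$. Then $v_0=0$ by~\eqref{eq:v}, which contradicts $\int\sigma\ne0$. The claim follows.

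Let $Z$ be the set of $r$ with $h(r,m_0(r))\le b-\eta$. It depends only on $s$, it contains a given $r$ with probability $(b-\eta)/q$, and $w^0_r=0$ for $r\in Z$. Call the block $I=(jD,(j+1)D]$ {\em odd} if
\[
    (-1)^{\#(Z\cap I)}\,w^0_{jD}\,w^0_{(j+1)D}<0.
\]
We have $v_\eta\to v_0$ a.e.\ as $\eta\to0$. By the claim, the first sentence of Step~3 and Fatou's lemma, each block is odd with probability at least $\gamma>0$, where $\gamma$ is independent of $\eta$ for small $\eta$.

Going from left to right, give each zero entry of $w^0$ the sign opposite to that of its predecessor (and any sign to $w_0^0$ if it is zero). A block $I$ then contains at least $\#(Z\cap I)$ sign changes. An odd block contains at least one more, by parity. So, if $D$ divides $N$,
\[
    \frac1N\,\mathbb E\,S(w^0)\ge\frac{b-\eta}q+\frac\gamma D.
\]
For small $\eta$, this contradicts~\eqref{eq:upper}.
\end{proof}

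\section{Application to terminated graphene}

\subsection{Zero modes for rational angles}

The following lemma is contained in the classification of~\cite{FFW}. We include a short proof, in which the mode is produced by sliding the cut.

\begin{lemma}\label{lem:rational}
There are rational unit vectors $\bn_j\to\bn$, and terminations $\Omega_j$ with normal $\bn_j$, which have a zero-energy Bloch edge state supported on $\bbA$.
\end{lemma}

\begin{proof}
Two consecutive convergents of the continued fraction of $p/q$ have determinant $\pm1$. So infinitely many convergents $p'/q'$ satisfy $0<p'<q'$ and $b':=(p'+q')/3\notin\Z$. For each of them, define a unit vector $\bn'$ and a number $\delta>0$ by $(e_2-e_1)\cdot\bn'=\delta p'$ and $(e_3-e_1)\cdot\bn'=\delta q'$. These vectors are rational and tend to $\bn$.

Fix $x_0\in\bbA$ and $\zeta_1,\zeta_2$ of modulus one. For $x=x_0+r(e_2-e_1)+m(e_3-e_1)$, we look for $\psi(x)=\zeta_1^r\zeta_2^m\,v(l)$ with $l:=rp'+mq'$. This is a Bloch wave along the edge, and $l$ takes all integer values. The heights of $x$ and of $x-e_1\in\bbB$ above $x_0$ are $\delta l$ and $\delta(l+b')$. Place the cut at height $\delta c$ above $x_0$, with $c\in(b'-1,b')\setminus\Z$. Then $\psi$ is a zero mode if and only if
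\[
    v(l)+\zeta_1v(l+p')+\zeta_2v(l+q')=0\quad(l\ge0),\qquad v(l)=0\quad(l<c).
\]
The exponentially decaying solutions $(v(l))_{l\ge0}$ of the recurrence form a space of dimension $\cN$, the number of roots of $1+\zeta_1X^{p'}+\zeta_2X^{q'}$ in the open unit disc. By the argument principle and~\eqref{eq:third}, the mean of $\cN$ over $(\zeta_1,\zeta_2)$ is $b'$. So we can choose $(\zeta_1,\zeta_2)$ with $\cN\ge\lceil b'\rceil$. The cut imposes $\lceil c\rceil$ conditions on this space. As $c$ slides from $b'$ to $b'-1$, this number drops from $\lceil b'\rceil$ to $\lceil b'\rceil-1$, and a non-zero solution appears.
\end{proof}

\subsection{Zero modes at large scales}

We now show that, close to an irrational angle, a zero mode with bounded mean intensity is negligible in the bulk.

\begin{lemma}\label{lem:blowdown}
Let $\Omega_j$ be terminations with normals $\bn_j\to\bn$, bounded offsets, and depth functions $d_j$. Let $R_j\to\infty$, and let $\psi_j$ be zero modes of $\Omega_j$ with
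\[
    \frac1{R_j^2}\sum_{|x|\le4R_j}|\psi_j(x)|^2+\frac1{R_j}\sum_{x\in\partial\Omega_j,\,|x|\le4R_j}|\psi_j(x)|^2\le C.
\]
Then, for all $\eps>0$,
\[
    \sup_{|x|\le R_j,\ d_j(x)\ge\eps R_j}|\psi_j(x)|\to0\qquad\text{and}\qquad\frac1{R_j^2}\sum_{|x|\le R_j}|\psi_j(x)|^2\to0.
\]
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence. Let $\bt_j\to\bt$ be unit vectors orthogonal to $\bn_j$, and let $\rho_j:=T\psi_j$.

\medskip
{\bf Step 1. A Cauchy formula.} Let $\chi$ be a smooth function which equals $1$ for $|\xi|\le3$ and $0$ for $|\xi|\ge7/2$, and let $\chi_j:=\chi(\cdot/R_j)$. We have $T(\chi_j\psi_j)=\chi_j\rho_j+r_j$, where the commutator $r_j$ is supported in $\{|y|\ge3R_j-1\}$. The assumption and the Cauchy--Schwarz inequality give
\[
    \|\chi_j\rho_j\|_{\ell^2}^2+\|\chi_j\rho_j\|_{\ell^1}+\|r_j\|_{\ell^1}\le CR_j.
\]
On $\{|x|\le2R_j\}$, we have $\psi_j=G*(\chi_j\rho_j)+G*r_j$ and $|G*r_j|\le C$. By Lemma~\ref{lem:layer},
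\begin{equation}\label{eq:layers}
    \sum_{|x|\le2R_j,\ Y\le d_j(x)\le Y+1}|\psi_j(x)|^2\le CR_j\qquad\text{for all }Y.
\end{equation}
The measures $R_j^{-1}\sum_y\re^{\mp\ri K\cdot y}(\chi_j\rho_j+r_j)(y)\,\delta_{y/R_j}$ have bounded mass and support. We may assume that they converge weakly to measures $\nu^\pm$. Inside the disc $B:=\{|\xi|<2\}$, these are supported on the line $L:=\bn^\perp$. Set $f^+:=z^{-1}*\nu^+$ and $f^-:=\overline z^{\,-1}*\nu^-$. By~\eqref{eq:green},
\begin{equation}\label{eq:valleys}
    \psi_j(x)=\re^{\ri K\cdot x}f^+(x/R_j)+\re^{-\ri K\cdot x}f^-(x/R_j)+o(1),
\end{equation}
uniformly for $x\in\bbA$ with $x/R_j$ in a compact subset of $B\setminus L$.

\medskip
{\bf Step 2. Averaging along the edge.} We show that $\nu^\pm$ vanish in $B$. Fix $g\in C_0^\infty(-2,2)$, and consider the measures on $\R$
\[
    \mu_j:=\frac1{R_j}\sum_{x\in\bbA}\re^{-\ri K\cdot x}g\Big(\frac{x\cdot\bt_j}{R_j}\Big)\psi_j(x)\,\delta_{d_j(x)}.
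\]
They are locally bounded by~\eqref{eq:layers}, so we may assume that they converge vaguely to some $\mu$. For $\phi\in C_0^\infty(\R)$, Poisson summation gives
\[
    \frac1{R_j}\sum_{x\in\bbA}\Big|g\Big(\frac{x\cdot\bt_j}{R_j}\Big)\Big|^2|\phi(d_j(x))|^2\longrightarrow\frac{\|g\|_{L^2}^2\|\phi\|_{L^2}^2}{|\R^2/\Lambda|}.
\]
Indeed, the term of index $k\in\Lambda^*\setminus\{0\}$ is bounded by $C(1+R_j|k\cdot\bt_j|)^{-3}(1+|k\cdot\bn_j|)^{-3}$. This is at most $C|k|^{-3}$, and tends to $0$ because $k\cdot\bt\ne0$. Together with~\eqref{eq:layers} and the Cauchy--Schwarz inequality, we get $|\mu(\phi)|\le C\|\phi\|_{L^2}$ whenever $\phi$ is supported in an interval of length $2$, with $C$ independent of the interval. So $\mu=u(s)\rd s$, where $u$ vanishes on $(-\infty,0)$ and $\sup_Y\int_Y^{Y+1}|u|^2<\infty$.

Define $\sigma$ from $u$ as in Lemma~\ref{lem:dirac}. Writing $\rho_j(y)=\sum_i\psi_j(y+e_i)$ and using~\eqref{eq:layers} again, we find
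\[
    \frac1{R_j}\sum_{y\in\bbB}\re^{-\ri K\cdot y}g\Big(\frac{y\cdot\bt_j}{R_j}\Big)\phi(d_j(y))\rho_j(y)\longrightarrow\re^{\ri K\cdot e_1}\int_\R\phi\,\sigma.
\]
Since $\rho_j$ is supported in $\{-1\le d_j\le0\}$, the function $\sigma$ is supported in $[-1,0]$. Lemma~\ref{lem:dirac} gives $\int\sigma=0$. Taking $\phi=1$ near $[-1,0]$, we obtain $\int_{L\cap B}g(\xi\cdot\bt)\,\rd\nu^+(\xi)=0$. As $g$ is arbitrary, $\nu^+$ vanishes in $B$. The same argument for $\overline{\psi_j}$ shows that $\nu^-$ vanishes in $B$.

\medskip
{\bf Step 3. Analytic continuation.} By Step~2, $f^\pm$ are real analytic in $B$. On the half-disc $\{\xi\cdot\bn<0\}$, the left side of~\eqref{eq:valleys} is zero for large $j$. Evaluating at $x$ and at $x+e_2-e_1$, we see that $f^+=f^-=0$ there. So $f^\pm=0$ in $B$, and~\eqref{eq:valleys} gives the first limit. By~\eqref{eq:layers}, the sites with $d_j(x)\le\eps R_j$ contribute at most $C\eps+o(1)$ to the second one, which follows.
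\end{proof}

\subsection{Zero modes for irrational angles}

We can now prove the statements of Theorem~\ref{th:main} which concern $E=0$.

\medskip
{\bf Step 1. The mass stays near the cut.} Let $\psi_j$ be zero modes of terminations with normals $\bn_j\to\bn$, and assume that $\|\psi_j\|_\infty\le1$. We claim that
\begin{equation}\label{eq:noescape}
    d_j(x_j)\to\infty\quad\Longrightarrow\quad\psi_j(x_j)\to0.
\end{equation}
After a lattice translation, the orthogonal projection of $x_j$ on the cut is at bounded distance from the origin. Then Lemma~\ref{lem:blowdown} applies with $R_j:=2d_j(x_j)$, and its first conclusion is~\eqref{eq:noescape}. Applying this to a constant sequence, on each sublattice, we see that every bounded solution of $H_\Omega\psi=0$ has the first property in~\eqref{eq:def}.

\medskip
{\bf Step 2. Concentration on the edge.} Let $\psi\neq0$ be such a solution, and assume that $\kappa_\psi(R)$ is bounded for large $R$. Set $M(R):=\sum_{|x|\le R}|\psi(x)|^2$. Since $M(R)=O(R^2)$, there are $R_j\to\infty$ with $M(8R_j)\le8^3M(R_j)$. By this inequality and the bound on $\kappa_\psi(4R_j)$, both sublattice components of $R_jM(R_j)^{-1/2}\psi$ satisfy the assumption of Lemma~\ref{lem:blowdown}. Its second conclusion gives $M(R_j)/M(R_j)\to0$, which is absurd. So $\psi$ is an edge state. The divergence of $\sum_{\partial\Omega}|\psi|^2$ is proved in Appendix~\ref{append:A}.

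\medskip
{\bf Step 3. Passing to the limit.} Let $\psi_j$ be the edge states of Lemma~\ref{lem:rational}, normalized by $\|\psi_j\|_\infty=1$. Choose $x_j$ with $|\psi_j(x_j)|\ge\frac12$. By~\eqref{eq:noescape}, the depths $d_j(x_j)$ are bounded. We translate $\Omega_j$ and $\psi_j$ by a lattice vector so that $x_j$ becomes a fixed site $x_*$. The offsets $\beta_j$ are then bounded.

Along a subsequence, $\beta_j\to\beta$, and $\1_{\Omega_j}\to\1_\Omega$ and $\psi_j\to\psi$ pointwise. The set $\Omega$ is a termination with normal $\bn$ and offset $\beta$. Each equation involves finitely many sites, so $\psi$ is a bounded zero mode of $\Omega$. It satisfies $|\psi(x_*)|\ge\frac12$, and is an edge state by Steps~1 and~2. This proves Theorem~\ref{th:main}(i).

\begin{remark}
Step~3 works for any non-zero bounded zero modes $\psi_j$ of the $\Omega_j$. One can thus also start from square summable wave packets in their flat bands, as in the question of~\cite{FFW}.
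\end{remark}

\subsection{Non-zero energies}

Let $\Omega$ be a termination with normal $\bn$. For $\lambda\in\Lambda$, set $\tau_\lambda\psi:=\psi(\cdot-\lambda)$. If $\lambda\cdot\bn\ge0$, this translation maps $\ell^2(\Omega)$ into itself. We define
\[
    Q_E(\psi):=\sup_{\lambda\in\Lambda,\ \lambda\cdot\bn\ge0}\left|\bra\tau_\lambda\psi,(H_\Omega-E)\psi\ket\right|.
\]

\begin{lemma}\label{lem:nonzero}
Let $J\subset\R\setminus\{0\}$ be compact, and let $Y\ge1$. There is $C>0$ such that, for all $\psi\in\ell^2(\Omega)$, $E\in J$ and $\eta\in[-1,1]$,
\[
    \|\1(d\le Y)\psi\|^2\le C\left(Q_E(\psi)+\|(H_\Omega-E-\ri\eta)\psi\|^2\right).
\]
\end{lemma}

\begin{proof}
The real integrable function $k\mapsto\bra\widehat\psi(k),(H_k-E)\widehat\psi(k)\ket$ on $\BZ$ has Fourier coefficients $\bra\tau_\lambda\psi,(H-E)\psi\ket$. For $\lambda\cdot\bn\ge0$, we may replace $H$ by $H_\Omega$, and the other coefficients are complex conjugates of these. So they are all bounded by $Q_E(\psi)$. Near $K$, we have $|F|\le\frac12{\rm dist}(0,J)$, and $H_k-E$ is uniformly definite. Integrating against a smooth non-negative bump function, we find an open disc $U$ around $K$, depending only on $J$, with
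\begin{equation}\label{eq:pocket}
    \int_U|\widehat\psi|^2\le CQ_E(\psi).
\end{equation}
Write $(H-E-\ri\eta)\psi=f+\rho$, where $f:=(H_\Omega-E-\ri\eta)\psi$, and where $\rho:=\1_{\Omega^c}H\psi$ is supported in $\{-1\le d\le0\}$. By~\eqref{eq:pocket}, $\int_U|\widehat\rho|^2\le C(Q_E(\psi)+\|f\|^2)$.

We claim that $\|\rho\|^2\le C\int_U|\widehat\rho|^2$ for all $\rho$ supported in this strip. The Logvinenko--Sereda theorem (see~\cite{Kovrijkine}) states the following. If $S\subset\R$ meets every interval of length $l$ in measure at least $\gamma>0$, and if the Fourier transform of $g\in L^2(\R)$ is supported in an interval of length $3$, then $\|g\|_{L^2(\R)}\le C(l,\gamma)\|g\|_{L^2(S)}$. By minimality and compactness, the sets $S_k:=\{\tau:\ k+\tau\bn\in U\}$ have this property with $l,\gamma$ independent of $k\in\BZ$. We may assume that $\rho$ has finite support in one sublattice. Fix $\varphi\ne0$ in $L^2(\R)$ with Fourier transform supported in $[-1,1]$. The claim follows by applying the theorem to $g(\tau):=\varphi(\tau)\widehat\rho(k+\tau\bn)$, squaring, and integrating in $k$.

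It remains to recover $\psi$ from $f+\rho$. For $x\in\bbA$, the equation at $x-e_3$ expresses $\psi(x)$ through $f+\rho$ and through $\psi$ at three sites of smaller depth. For $y\in\bbB$, the same is true of the equation at $y+e_1$. In both cases, the depth drops by at least $\delta:=\min(a_3,-a_1,p,q-p)>0$. Hence, for all $Y'\in\R$,
\[
    \|\1(d\le Y'+\delta)\psi\|\le C\left(\|\1(d\le Y')\psi\|+\|f+\rho\|\right).
\]
We start from $Y'<0$ and iterate finitely many times.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $H_\Omega\psi=E\psi$ with $E\ne0$. Let $\chi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$, and set $\psi_R:=\chi(\cdot/R)\psi$ for $R\ge2$. With $M$ as above, $\|\psi_R\|^2\le CM(2R)$ and $\|(H_\Omega-E)\psi_R\|^2\le CR^{-2}M(2R)$. So $Q_E(\psi_R)\le CR^{-1}M(2R)$. Lemma~\ref{lem:nonzero} with $Y=1$ and $\eta=0$ shows that $\kappa_\psi$ is bounded, and $\psi$ is not an edge state.
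\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ac}]
We have $\|H_\Omega\|\le3$, and finitely supported quasi-modes of $H$ can be translated into $\Omega$. So the spectrum is $[-3,3]$.

Let $f\in\ell^2(\Omega)$ be supported in $\{d\le Y\}$. For $E\in J$ and $0<\eta\le1$, set $\psi:=(H_\Omega-E-\ri\eta)^{-1}f$ and $X:=\|\1(d\le Y)\psi\|$. For $\lambda\cdot\bn\ge0$, we have $|\bra\tau_\lambda\psi,f\ket|\le X\|f\|$. Also, $\eta\|\psi\|^2=|\Im\bra\psi,f\ket|\le X\|f\|$. So $Q_E(\psi)\le2X\|f\|$, and Lemma~\ref{lem:nonzero} gives $X\le C\|f\|$. This is the limiting absorption bound
\[
    \sup_{E\in J,\ 0<\eta\le1}\left\|\1(d\le Y)(H_\Omega-E-\ri\eta)^{-1}\1(d\le Y)\right\|<\infty.
\]
By Stone's formula, the spectral measure of each site has a locally bounded density on $\R\setminus\{0\}$. Finally, $0$ is not an eigenvalue, by Theorem~\ref{th:main}(ii).
\end{proof}

\appendix

\section{Zero modes are not square summable on the edge}
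\label{append:A}

Let $\psi\ne0$ be a bounded zero mode of a termination with normal $\bn$, and assume that $\sum_{\partial\Omega}|\psi|^2<\infty$. We derive a contradiction by restricting Fourier transforms to the lines $k+\CC\bn$, as in Helson's function theory~\cite{Helson}. The count of zeros in Step~2 is the classical computation of a mean motion~\cite{Weyl}.

\medskip
{\bf Step 1. A family of entire functions.} The source $\rho$ is square summable, and is supported in $\{-a_3\le d\le0\}$. By Lemma~\ref{lem:layer}, $\psi-G*\rho$ is a bounded function on $\bbA$ annihilated by $T$. It is therefore a combination of $\re^{\pm\ri K\cdot x}$, hence periodic. It is also square summable on every strip $\{-Y\le d\le-1\}$, so it vanishes. Thus $\psi=G*\rho$. In particular $\rho\ne0$, and $\re^{-\eps d}\psi\in\ell^2$ for all $\eps>0$.

Approximate $\rho$ by finite truncations with summable $\ell^2$ errors. For a.e.\ $k$, their Fourier transforms converge in $L^1_{\rm loc}$, hence locally uniformly, on $k+\CC\bn$. This defines an entire function $\zeta\mapsto\widehat\rho(k+\zeta\bn)$ for $k$ in a flow-invariant set of full measure. By ergodicity, it is not identically zero for a.e.\ $k$, and so $\widehat\rho\ne0$ a.e.\ on $\BZ$. In the same way, $\widehat\psi(k+\zeta\bn)$ is holomorphic for $\Im\zeta<0$, where $\widehat\rho=F\widehat\psi$. So
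\[
    \Phi_k(\zeta):=\re^{\ri\zeta(\beta-a_3/2)}\widehat\rho(k+\zeta\bn)
\]
vanishes on $Z_k:=\{\zeta:\ \Im\zeta<0,\ F(k+\zeta\bn)=0\}$.

The zeros of $\zeta\mapsto F(k+\zeta\bn)$ lie in a fixed horizontal strip, and they are simple. Indeed, at a double zero, the numbers $u_i:=\re^{\ri(k+\zeta\bn)\cdot e_i}$ would satisfy $\sum u_i=\sum a_iu_i=0$. They would be proportional to $(q-p,-q,p)$, whereas $|u_i|=\re^{-a_i\Im\zeta}$ is monotone in $i$. By compactness of $\BZ$, the zeros are uniformly separated, and they move with bounded speed when $k$ varies.

\medskip
{\bf Step 2. There are no other zeros.} We apply the argument principle to $F(k+\zeta\bn)$ on the rectangle $|\Re\zeta|<s$, $-Y<\Im\zeta<0$, with $Y$ large and fixed. The bottom side contributes $2a_3s+O(1)$. The vertical sides contribute $O(1)$, since a non-zero real combination of three real exponentials has at most two zeros. On the real axis, the derivative of the argument is the function $\sum_ia_i\Re(\re^{\ri k\cdot e_i}/F(k))$, evaluated along the flow. It has mean $\frac13\sum a_i=0$ by~\eqref{eq:third}. By the ergodic theorem, for a.e.\ $k$,
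\begin{equation}\label{eq:count}
    \#\{\zeta\in Z_k:\ |\zeta|<s\}=\frac{a_3}\pi s+o(s).
\end{equation}

On the other hand, $\int_\BZ|\Phi_k(\zeta)|^2\rd k\le\|\rho\|^2\re^{a_3|\Im\zeta|}$. By the Borel--Cantelli lemma, for a.e.\ $k$ and all large integers $r$, the mean of $|\Phi_k|^2\re^{-a_3|\Im\zeta|}$ on the circle $|\zeta|=r$ is at most $r^2$. So $\Phi_k$ has exponential type. By Jensen's formula and concavity of the logarithm, the number $n_k(s)$ of its zeros in $\{|\zeta|<s\}$ satisfies
\begin{equation}\label{eq:jensen}
    \int_0^r\frac{n_k(s)}s\,\rd s\le\frac{a_3}\pi r+O(\log r).
\end{equation}
Suppose that $\Phi_k$ has a zero in addition to $Z_k$, counting multiplicity, for a set of $k$ of positive measure. We may assume that this zero lies in a fixed disc. By the ergodic theorem, the additional zeros then have positive lower density for a.e.\ $k$, which contradicts~\eqref{eq:count} and~\eqref{eq:jensen}.

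Hadamard's factorization now gives $\Phi_k(h)\Phi_k(-h)=\Phi_k(0)^2\prod_{\zeta\in Z_k}(1-h^2/\zeta^2)$. Set $V:=\log|\widehat\rho|$, a measurable and a.e.\ finite function on $\BZ$. For $h>0$ and a.e.\ $k$,
\[
    V(k+h\bn)+V(k-h\bn)-2V(k)=P_h(k):=\sum_{\zeta\in Z_k}\log\Big|1-\frac{h^2}{\zeta^2}\Big|.
\]
Translations are continuous for the convergence in measure. Hence
\begin{equation}\label{eq:inmeasure}
    P_h(\cdot+\delta\bt)-P_h\to0\quad\text{in measure as $\delta\to0$, uniformly in $h$.}
\end{equation}

\medskip
{\bf Step 3. Choice of the scales.} Let $A$ be the covolume of the lattice $\frac13\Lambda^*$. For large $N$, let $v_0$ minimize $|v\cdot\bt|$ among the non-zero vectors of this lattice with $|v\cdot\bn|\le N$. Set $\delta:=|v_0\cdot\bt|$ and $h:=A/(8\delta)$. We have $\delta>0$, and $\delta\to0$ as $N\to\infty$ by Minkowski's theorem. A non-zero lattice vector $v$ with $|v\cdot\bt|<\delta$ satisfies $|v\cdot\bn|>N$, so it is not parallel to $v_0$. Then $A\le|v\wedge v_0|\le2\delta|v\cdot\bn|$, that is
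\begin{equation}\label{eq:separation}
    v\in\tfrac13\Lambda^*\setminus\{0\},\quad|v\cdot\bt|<\delta\qquad\Longrightarrow\qquad|v\cdot\bn|\ge4h.
\end{equation}

\medskip
{\bf Step 4. Crossing a Dirac point.} We follow the zeros $\zeta(s)$ of $F(k+s\bt+\zeta\bn)$ as $s$ goes from $0$ to $\delta$. A zero takes the real value $\tau$ exactly when $k+s\bt+\tau\bn$ is a Dirac point. It then crosses the real axis transversally, because the differential of $F$ is a similarity there. Let $D_k\subset(0,\delta)\times\R$ be the set of these pairs $(s,\tau)$.

Outside a set of $k$ whose measure tends to $0$ with $\delta$, no zero comes within distance $\sqrt\delta$ of $0$ or $\pm h$. Indeed, this would force $|F|\le C\sqrt\delta$ at $k$ or at $k\pm h\bn$. For almost all the remaining $k$,
\begin{align*}
    P_h(k+\delta\bt)-P_h(k)={}&\sum_{(s,\tau)\in D_k}\pm\log\Big|1-\frac{h^2}{\tau^2}\Big|\\
    &+\int_0^\delta\sum_{\zeta\in Z_{k+s\bt}}\Re\left[\zeta'(s)\Big(\frac1{\zeta-h}+\frac1{\zeta+h}-\frac2\zeta\Big)\right]\rd s.
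\end{align*}
The zeros are separated and lie in a strip, and the last bracket is $O(h^2|\zeta|^{-3})$ for $|\zeta|\ge2h$. So the integral is $O(\delta^{1/2}+\delta\log h)$, which tends to $0$.

Consider the points $k=K-s\bt-\tau\bn$ with $0<s<\delta$ and $|\tau|<h/3$. By~\eqref{eq:separation}, this rectangle embeds in $\BZ$, and its area $A/12$ does not depend on $\delta$. For such $k$, one term of the sum over $D_k$ has modulus at least $\log8$. By~\eqref{eq:separation} again, the values of $\tau$ in $D_k$ are $4h$-separated, so the other terms add up to at most
\[
    2\sum_{m\ge1}\Big|\log\Big(1-\frac1{9m^2}\Big)\Big|<1.
\]
For small $\delta$, we therefore have $|P_h(k+\delta\bt)-P_h(k)|\ge1$ on a set whose measure is bounded below. This contradicts~\eqref{eq:inmeasure}, and completes the proof of Theorem~\ref{th:main}.

\end{document}
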